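\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\title{Balanced slices: Gr\"unbaum's problem on barycentric cuts in dimensions five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum asked in 1961 whether every convex body in $\R^n$ has an interior point that is the centroid of $n+1$ hyperplane sections. The answer was known to be positive for $n\le 4$. We prove that every convex body of dimension at least five has an interior point that is the centroid of seven hyperplane sections. This settles the problem for $n=5$ and $n=6$, with no regularity assumption. The same method gives a point on ten normals for every smooth, positively curved convex body without umbilics in dimension at least five. The proofs rest on a Borsuk--Ulam-type theorem for families of functions on a sphere.
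\end{abstract}

\section{Introduction}

Many questions in convex geometry ask for a point at which several balanced cuts of a body meet. A classical example is that the centroid of a planar convex body is the midpoint of three chords. We study the analogous question for hyperplane sections.

Picture a cook who hides a peppercorn inside a convex cheese. A thin slice through the peppercorn is balanced if it stays level when supported only at the peppercorn. The cook may choose where the peppercorn goes. How many balanced slices can be guaranteed, whatever the shape of the cheese?

Formally, a \emph{convex body} $K\subset\R^n$ is a compact convex set with non-empty interior. A hyperplane $H$ through an interior point $p$ is \emph{barycentric at $p$} if $p$ is the centroid of $K\cap H$. Hyperplanes are counted without orientation. Gr\"unbaum \cite{Gr61} asked whether some interior point always has $n+1$ barycentric hyperplanes.

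He later proposed a proof using the point of maximal depth \cite{Gr63}. Pat\'akov\'a, Tancer and Wagner \cite{PTW} found a gap in it, and proved that this point has four barycentric hyperplanes when $n\ge3$. Jiao and Zhu \cite{JZ} recently showed that the deepest point need not have $n+1$ of them when $n\ge4$. They also showed that some interior point has five when $n\ge 3$, which answers the question for $n\le4$. The centroid of $K$ is not a suitable point either, as it may have just one barycentric hyperplane \cite{MTY,WXY}. Characteristic classes give growing bounds in special dimensions, such as $n/2+1$ for $n=2^\ell-2$; see \cite{BK} and the discussion in \cite{PTW}.

Our main result, proved in Sections \ref{sec:cuts} to \ref{sec:five}, settles the first two open cases.

\begin{theorem}\label{thm:cuts}
Let $n\ge5$ and let $K\subset\R^n$ be a convex body. Some interior point of $K$ has at least seven barycentric hyperplanes. In particular, Gr\"unbaum's question has a positive answer for $n=5$ and $n=6$.
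\end{theorem}

We do not settle the question for $n\ge7$.

In Section \ref{sec:normals} we apply the method to the concurrent normals conjecture \cite[Problem A3]{CFG}, which asks for an interior point on normals from $2n$ boundary points. It was proved by Heil for $n=3$ \cite{Heil} and by Pardon for $n=4$ and $C^{1,1}$ boundary \cite{Pardon}. For smooth bodies in higher dimensions, the best lower bound we know of in the literature is six; see \cite{Heil,GP}. Recall that an \emph{umbilic} is a boundary point at which all principal curvatures are equal.

\begin{theorem}\label{thm:normals}
Let $n\ge5$ and let $K\subset\R^n$ be a convex body with $C^2$ boundary, positive curvature and no umbilics. Some point of $\R^n$ lies on normals from at least ten boundary points. If every normal chord of $K$ is longer than the least radius of curvature at its foot, the point can be chosen in the interior of $K$.
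\end{theorem}

In these dimensions a generic smooth body has no umbilics. For $n=5$ the number ten is the conjectured one, and ellipsoids with distinct axes show that it is optimal. The theorem falls short of the full conjecture in $\R^5$, since it excludes umbilics and needs an extra hypothesis to locate the point.

Our strategy shares its outline with the work of Schnider and Sober\'on on bisections with cookie cutters \cite{SS}. They move the center of a shape over a ball and arrange that the shape degenerates to a half-space at the boundary. The boundary behavior then has non-zero degree and cannot be extended inside. When the auxiliary parameter, in their case the scale, has no continuous choice, they keep its whole solution set. We move $p$ over $K$ and use that, seen from a boundary point, $K$ lies in a half-space. The auxiliary parameter is the direction of a cut. We keep all barycentric directions and give them multiplicities.

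Barycentric hyperplanes are treated as critical points in \cite{PTW}, and the plan of building a retraction from the scarcity of critical points is due to Pardon \cite{Pardon}. Our multiplicities are weighted maps in the sense of Darbo \cite{Darbo}, and Lemma \ref{lem:slab} is a variant of the Lefschetz formula for the fixed point transfer \cite{Dold}. We first prove Theorem \ref{thm:cuts} for $n\ge6$, and then give the additional argument needed for $n=5$.

\section{Cuts with a common centroid}\label{sec:cuts}

In this section we reduce Theorem \ref{thm:cuts} to a statement about odd functions. Write $m=n-1$ and $S=S^m$. All homology and cohomology is rational, and cohomology means sheaf cohomology. Parameter spaces are finite-dimensional and metrizable.

A family of functions $f_p:S\to\R$, with $p$ in a compact space, is \emph{tame} if $f_p(z)$ and $\nabla f_p(z)$ are continuous in $(p,z)$, and each $\nabla f_p$ is Lipschitz and has finitely many zeros. Let $\Sigma$ be the compact set of critical pairs $(p,z)$, and let $g_p$ be the time-one map of the flow of $-\nabla f_p$. For $(p,z)\in\Sigma$ and $t=f_p(z)$, put
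\[
H_k(p,z)=H_k(\{f_p<t\}\cup\{z\},\{f_p<t\}),\qquad c_k(p,z)=\dim H_k(p,z),
\]
and $P_{p,z}=\sum_k c_k(p,z)T^k$. Set $c_k=0$ off $\Sigma$. The point $z$ and its value are \emph{essential} if $P_{p,z}\ne0$.

We use the following standard facts about isolated critical points \cite{Chang,CZ,GM,Mc89,Mc92}.

\begin{itemize}
\item[(M1)] The numbers $c_k$ are finite. For small $\delta>0$, the set $\{f_p<t+\delta\}$ deforms into the union of $\{f_p<t\}$ and the critical points of value $t$. Its homology relative to $\{f_p<t\}$ is the sum of their local groups. Hence the sum of the $P_{p,z}$ with $s\le f_p(z)<t$ is the Poincar\'e polynomial of $(\{f_p<t\},\{f_p<s\})$ plus $(1+T)Q$. The coefficient $Q_k$ is the total rank of the boundary maps leaving the local groups of degree $k+1$. For the whole sphere we write
\begin{equation}\label{eq:morse}
\sum_z P_{p,z}=1+T^m+(1+T)\sum_{k=0}^{m-1}b_k(p)T^k.
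\end{equation}

\item[(M2)] For $q$ near $p$, the critical points of $f_q$ form clusters near those of $f_p$. Fix a critical value $t$ of $f_p$ and a small $\delta>0$. For $q$ near $p$, the sublevel sets of $f_q$ at $t\pm\delta$ are isotopic to those of $f_p$, and no flow line joins different clusters between these levels. Thus the groups $H_*(\{f_q<s\},\{f_q<t-\delta\})$ with $|s-t|\le\delta$ split, compatibly with inclusions, into one summand per cluster. The summand of $z$ is built from its cluster as in (M1), and equals $H_*(p,z)$ when $s=t+\delta$. In particular,
\[
\sum_{z'\text{ near }z}P_{q,z'}=P_{p,z}+(1+T)Q^z,\qquad b_k(q)=b_k(p)+\sum_zQ^z_k,
\]
with all $Q^z_k\ge0$. So each $b_k$ is lower semicontinuous.

\item[(M3)] We have $c_0(p,z)\neq0$ exactly at local minima, and there $P_{p,z}=1$. The intersection pairing between the local group of $f_p$ in degree $k$ and that of $-f_p$ in degree $m-k$ is perfect. The fixed point index of $g_p$ at $z$ is $P_{p,z}(-1)$.

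\item[(M4)] If $\nabla f_p$ has an invertible derivative at $z$, then $P_{p,z}$ is a power of $T$. If $f_p$ is $C^2$ and $c_k(p,z)\ne0$, its Hessian at $z$ has at most $k$ negative eigenvalues.
\end{itemize}

Put $b(p)=\sum_kb_k(p)$. The topological result behind Theorem \ref{thm:cuts} is the following.

\begin{theorem}\label{thm:bu}
Let $m\ge4$, let $B$ be a closed ball of dimension $m+1$, and let $(f_p)_{p\in B}$ be a tame family of odd functions on $S$, each with maximum $1$. Assume that:
\begin{itemize}
\item[(i)] for $p$ in an open neighborhood $U$ of $\partial B$ in $B$, the function $f_p$ has no critical value in $[-3/4,3/4]$, and $\{f_p<0\}$ is acyclic;
\item[(ii)] some map $\nu:\partial B\to S$ of non-zero degree satisfies $f_p(\nu(p))\le-1/4$.
\end{itemize}
Then $b(p)\ge5$ for some $p\in B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cuts}]
We may assume that $\vol K=1$, that the origin is interior to $K$, and that every interior point has finitely many barycentric hyperplanes. The function
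\[
\varphi_p(u)=\vol\{y\in K:\langle y-p,u\rangle\ge0\}-1/2
\]
is continuous on $K\times S$ and odd in $u$. For interior $p$, let $r_p$ be the radial function of $K$ about $p$. Then
\[
\nabla\varphi_p(u)=\int_{K\cap(p+u^\perp)}(y-p)\,dy=\frac1n\int_{S\cap u^\perp}r_p(\theta)^n\,\theta\,d\theta.
\]
So antipodal pairs of critical points correspond to barycentric hyperplanes. Since $r_p(\theta)$ is locally Lipschitz in $(p,\theta)$, both this gradient and the area of the section are locally Lipschitz in $(p,u)$. No $\varphi_p$ vanishes identically. Thus $f_p=\varphi_p/\max\varphi_p$ is tame on compact subsets of the interior.

We check (i) and (ii) for $B=\lambda K$, with $\lambda<1$ close to $1$. Suppose that $p_i\to p_0\in\partial K$ and that critical points $u_i$ of $\varphi_{p_i}$ tend to $u$. If $p_0+u^\perp$ met the interior of $K$, then $p_0$ would be the centroid of that section, and hence an interior point. So this hyperplane supports $K$ and $|\varphi_{p_i}(u_i)|\to1/2$. This gives the first part of (i).

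Let $\nu_0$ be an outer unit normal at $p_0\in\partial K$. As $K$ lies in the half-space $\langle y-p_0,\nu_0\rangle\le0$, the function $\varphi_{p_0}$ is non-decreasing along every meridian from $\nu_0$ to $-\nu_0$. Hence $\{2\varphi_{p_0}<1/8\}$ is contractible. For $p$ close to $p_0$,
\[
\{f_p<0\}\subset\{2\varphi_{p_0}<1/8\}\subset\{f_p<1/4\}.
\]
The composite inclusion is a homology isomorphism, so $\{f_p<0\}$ is acyclic.

For (ii), fix a small $\eta>0$. If $\lambda$ is close enough to $1$, a partition of unity gives a continuous map $N$ on $\partial B$ such that $N(p)$ is a convex combination of outer unit normals at boundary points within distance $\eta$ of $p$. Then $\langle y-p,N(p)\rangle\le\eta$ for $y\in K$. Also $\langle p,N(p)\rangle\ge r-\eta$, where $r$ is the distance from the origin to $\partial K$. So $|N|$ is bounded below, $\nu=N/|N|$ has degree one, and the cap cut off at $p$ in direction $\nu(p)$ has width $O(\eta)$. This proves (ii).

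By Theorem \ref{thm:bu} and semicontinuity, $b\ge5$ on a non-empty open set. Let $\Phi(u,s)$ be the centroid of $K\cap\{\langle y,u\rangle=s\}$, for hyperplanes meeting the interior. It is a locally Lipschitz map between $n$-manifolds. By Rademacher's theorem and the area formula, we can choose $p$ with $b(p)\ge5$ such that $\Phi$ has an invertible derivative at every preimage of $p$. The vector $\nabla f_p(u)$ is a continuous positive multiple of $\Phi(u,\langle p,u\rangle)-p$, so it has an invertible derivative at each zero. By (M4) and \eqref{eq:morse}, there are exactly $1+b(p)\ge6$ barycentric hyperplanes at $p$.

Finally, this number is odd. Indeed, $\nabla f_p$ descends to a section of the bundle with fiber $u^\perp$ over $\R P^m$. The parity of the number of non-degenerate zeros does not depend on the section, and the gradient of a non-zero linear function has one. So there are at least seven hyperplanes.
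\end{proof}

\section{Critical points with weights}\label{sec:weights}

If every $f_p$ had a unique minimum, the minima would define a map $B\to S$ of non-zero degree on $\partial B$, which is impossible. We now set up a substitute for this map, in which saddles are subtracted from minima.

Let $Y$ be compact and let $\pi:Y\times S\to Y$ be the projection. For closed $Z\subset Y\times S$ we abbreviate
\[
H^j_Z(Y)=H^j(Y\times S,(Y\times S)\setminus Z).
\]
We keep the letter $Z$ when restricting or pulling back to another base. Verdier duality for $\pi$ \cite[Chapter III]{KS} gives
\begin{equation}\label{eq:dual}
H^j_Z(Y)=\Hom(R\pi_*\Q_Z,\Q_Y[j-m])
\end{equation}
in the derived category, compatibly with enlarging $Z$ and changing the base. We use three consequences of duality and proper base change.

\begin{itemize}
\item[(D1)] Suppose each fiber of $Z$ is a finite, possibly empty, disjoint union of compact acyclic sets. Then $R\pi_*\Q_Z=\pi_*\Q_Z$. So $H^{m-1}_Z(Y)=0$, and a class in $H^m_Z(Y)$ is determined by the numbers it assigns to the components of the fibers.
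\item[(D2)] Let $X$ be locally compact and let $V\subset V'$ be open in $X\times S$. If the inclusion is a homology isomorphism in each fiber, then $H^*(V',V)=0$. Indeed, $H^j(V)=\Hom(R\pi_!\Q_V,\Q_X[j-m])$, and the stalks of $R\pi_!\Q_V$ compute the homology of the fibers.
\item[(D3)] A surjection of compact bases with acyclic fibers induces isomorphisms on $H^*_Z$. This is the Vietoris--Begle theorem.
\end{itemize}

The \emph{support} of a function $v:Y\times S\to\Q$ is the closure of $\{v\ne0\}$. We call $v$ a \emph{weight} if its support has finite fibers and $v$ is locally conserved. This means that if the boundary of an open set $V\subset S$ misses the fiber of the support over $p$, then $\sum_{z\in V}v(q,z)$ is constant for $q$ near $p$.

The weights supported in a closed set $\Gamma$ with finite fibers are exactly the sheaf maps $\pi_*\Q_\Gamma\to\Q_Y$. So $v$ has a class $[v]\in H^m_Z(Y)$ whenever $Z$ contains its support. A map $x:Y\to S$ defines a weight $\delta_x$, equal to $1$ on its graph. Our contradictions all come from the following fact.

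\begin{itemize}
\item[(D4)] If $B$ is an $(m+1)$-ball and $\nu:\partial B\to S$ has non-zero degree, then $[\delta_\nu]$ does not extend to a class in $H^m(B\times S)$.
\end{itemize}
Indeed, $[\delta_\nu]$ evaluates to $\pm\deg\nu$ on $\partial B\times\{z\}$, which bounds in $B\times S$.

\begin{lemma}\label{lem:euler}
For a tame family and $j<m$, the function $w_j=\sum_{k\le j}(-1)^kc_k$ is a weight of total $1$ over the closed set $\{b_j=0\}$. Moreover, $w_0$ and $w_1$ combine to a weight $w$ over $A=\{b_0=0\}\cup\{b_1=0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:morse} the total is $1+(-1)^jb_j$. By (M2), the total near $z$ changes by $(-1)^jQ^z_j$ when we pass from $p$ to $q$, and $Q^z_j=0$ if $b_j(q)=0$. Where $b_0=b_1=0$ we have $c_1=0$, so $w_0=w_1$.
\end{proof}

The next lemma discards critical points that cancel between two levels.

\begin{lemma}\label{lem:slab}
Let $f$ be tame over $Y$. Let $\alpha',\alpha,\beta,\beta'$ be continuous functions on $Y$, with both $\alpha$ and $\beta$ strictly between $\alpha'$ and $\beta'>\alpha'$. Suppose that for each $p$:
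\begin{itemize}
\item[(a)] every essential value in $[\alpha',\beta')$ lies in the possibly empty interval $[\alpha,\beta]$;
\item[(b)] the inclusion $\{f_p<\alpha'\}\subset\{f_p<\beta'\}$ is a homology isomorphism.
\end{itemize}
Put $N=\{\alpha\le f\le\beta\}$. Then the function $v$ equal to $P_{p,z}(-1)$ on $\Sigma\cap N$ and to zero elsewhere is a weight, and $[v]=0$ in $H^m_N(Y)$.
\end{lemma}

\begin{proof}
Let $X=\{\alpha'<f<\beta'\}\subset Y\times S$. For $(p,z)\in X$ write $t=f_p(z)$ and define
\[
(h_0,h_1,h_2,h_3)=\begin{cases}(t,\ \max(t,\alpha),\ \alpha,\ \beta')&\text{if }t\le\beta,\\ (t,\ \beta',\ \beta',\ \beta')&\text{if }t>\beta.\end{cases}
\]
These functions are lower semicontinuous, so the sets $V_i=\{(p,z,z'):f_p(z')<h_i(p,z)\}$ are open in $X\times S$. They satisfy $V_0\cup V_2\subset V_1\subset V_3$. By (a), (b) and (D2),
\[
H^*(V_1,V_0)=0,\qquad H^*(V_3,V_2)=0.
\]
The set $V_0$ misses the diagonal $z=z'$. The Thom class of the diagonal therefore gives a class in $H^m(V_3,V_0)$, which lifts to some $\Delta\in H^m(V_3,V_1)$.

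The map $\iota(p,z)=(p,z,g_p(z))$ sends $X$ into $V_3$, sends $X\setminus\Sigma$ into $V_0$, and sends $X\setminus N$ into $V_2$. By excision, $\iota^*\Delta$ is a class in $H^m_{\Sigma\cap N}(Y)$. Up to a global sign, its value at a critical point is the fixed point index of $g_p$. So it equals $\pm[v]$. Its image in $H^m_N(Y)$ factors through $H^m(V_3,V_2)=0$.
\end{proof}

A weight of total zero carried by acyclic sets has class zero, by (D1). We need to combine two such carriers.

\begin{lemma}\label{lem:glue}
Let $Y=Y_1\cup Y_2$ be a closed cover, let $Y_0=Y_1\cap Y_2$, and let $v$ be a weight of total zero over $Y$. For $i=0,1,2$, let $Z_i\subset Y_i\times S$ be a closed set containing the support of $v|_{Y_i}$, with $Z_0\subset Z_1\cap Z_2$. Suppose that the fibers of $Z_1$ and $Z_2$ are empty or acyclic, and that $[v]=0$ in $H^m_{Z_0}(Y_0)$. Then $[v]=0$ in $H^m_{Z_1\cup Z_2}(Y)$.
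\end{lemma}

\begin{proof}
Let $\tilde Y=(Y_1\times\{0\})\cup(Y_0\times[0,1])\cup(Y_2\times\{1\})$, and form $\tilde Z$ from the $Z_i$ in the same way. By (D3), it suffices to show that the pullback of $v$ gives the zero morphism $R\pi_*\Q_{\tilde Z}\to\Q$. Consider the truncation triangle
\[
\pi_*\Q_{\tilde Z}\longrightarrow R\pi_*\Q_{\tilde Z}\longrightarrow\mathcal C.
\]
By our assumptions, the morphism vanishes on every stalk of $\pi_*\Q_{\tilde Z}$. It therefore factors through $\mathcal C$, uniquely because $\Hom(\pi_*\Q_{\tilde Z}[1],\Q)=0$.

The complex $\mathcal C$ has zero stalks outside the open set $Y_0\times(0,1)$, and on this set it is pulled back from $Y_0$. So a morphism $\mathcal C\to\Q$ is determined by its restriction to $Y_0\times\{1/2\}$. There it is the unique factorization of the zero morphism, and hence is zero.
\end{proof}

\section{Odd families with few critical points}\label{sec:odd}

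We now prove Theorem \ref{thm:bu}. The idea is that, when there are few critical points, the class of $w$ extends from $A$ to all of $B$.

In this section and the next, suppose that $b\le4$ everywhere. By oddness and (M3), $c_k(p,-z)=c_{m-k}(p,z)$, so $b_k=b_{m-1-k}$. On $B\setminus A$ we therefore have $b_0=b_1=b_{m-2}=b_{m-1}=1$, and all other $b_k$ vanish. By semicontinuity these values are upper bounds on
\[
C=\overline{B\setminus A}.
\]
Put $D=A\cap C$. Choose an open neighborhood $U_0$ of $\partial B$ with closure in $U$, and let
\[
Z=(B\times S)\setminus\{(p,z):p\in U_0,\ |f_p(z)|<1/4\}.
\]
This is a closed set containing $\Sigma$. For $p\in U$, the sets $\{f_p\le-1/4\}$ and $\{f_p\ge1/4\}$ are acyclic by (i). We call them the \emph{lower} and \emph{upper parts}. Applying (M1) to $\{f_p<0\}$ shows that, where $b_j=0$, the weight $w_j$ has total $1$ on the lower part and $0$ on the upper part.

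Call a critical point $z$ with $c_2(p,z)=1$ a \emph{filling point} if the boundary map $H_2(p,z)\to H_1(\{f_p<f_p(z)\})$ is non-zero.

\begin{proof}[Proof of Theorem \ref{thm:bu} for $m\ge5$]
Here $b_2=0$ on $C$, so $w_2$ is a weight over $C$. We claim that the weight $v=w_2-w$ satisfies
\begin{equation}\label{eq:compare}
[v]=0\quad\text{in }H^m_Z(D).
\end{equation}
Given this, Mayer--Vietoris yields a class in $H^m_Z(B)$ restricting to $[w]$ over $A$ and to $[w_2]$ over $C$. Over $\partial B$ it assigns $1$ to the lower part and $0$ to the upper part. By (D1) and (ii) it equals $[\delta_\nu]$ there, contradicting (D4).

To prove \eqref{eq:compare}, let $O=\{p\in D:b_1(p)=1\}$. This set is open in $D$, and $v$ vanishes off it. On $\overline O$ we have $b_0=0$, so there is a unique local minimum $x(p)$, which depends continuously on $p$. On $\overline O\setminus O$ the only essential points are $\pm x$.

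For $p\in O$ there is one point $d$ with $c_1=1$, and one filling point $a$. Both are continuous in $p$ by (M2), and both differ from $x$. The essential points are $\pm x,\pm d,\pm a$, and
\[
v=\delta_a-\delta_d.
\]
Put $h(p)=f_p(a)$. Since $a$ is a filling point, $f_p(d)<h(p)$. We will apply Lemma \ref{lem:glue} with
\[
Y_1=\overline{\{p\in O:h(p)<-1/2\}},\qquad Y_2=D\setminus\{p\in O:h(p)<-1/2\}.
\]

\emph{The set $Z_1$.} For $p\in Y_1$ and $|s|<1/2$, the essential points of $\{f_p<s\}$ are either $x$ alone or $x,d,a$. In both cases this set is acyclic by (M1). By continuity of cohomology,
\[
Z_1=\{(p,z):p\in Y_1,\ f_p(z)\le-1/4\}
\]
has acyclic fibers. It contains the support of $v|_{Y_1}$.

\emph{The set $Z_2$.} The support of $v|_{Y_2}$ misses the graph of $x$. To see this, suppose that $p_i\in O\cap Y_2$ tend to $p$ and that $a(p_i)$ or $d(p_i)$ tends to $x(p)$. By continuity, $p\notin O$. So $v$ vanishes over $p$, and conservation forces both points to tend to $x(p)$. Then $h(p_i)\to-1$, contrary to $h(p_i)\ge-1/2$.

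Hence there is $\varepsilon\in(0,1/2)$ such that $f\ge-1+\varepsilon$ on this support. Choose $\rho>0$ such that $f_p<-1+\varepsilon$ on the open ball of radius $\rho$ about $x(p)$, for all $p\in\overline O$. For $p\in Y_2\cap\overline O$, let the fiber of $Z_2$ be the upper part if $p\in U_0$, and the complement of this ball otherwise. Let all other fibers be empty. Then $Z_2$ is closed, and its non-empty fibers are acyclic.

If $p\in Y_2\cap O\cap U$, then $a$ is in the upper part. So is $d$, because $v$ has total zero on each part. Thus $Z_2$ contains the support of $v|_{Y_2}$.

\emph{The set $Z_0$.} On $Y_0\cap O$ we have $h=-1/2$, so this set misses $U$. Choose a continuous $\alpha:B\to[-1+\varepsilon,0]$ equal to $0$ on $U_0$ and to $-1+\varepsilon$ off $U$. Put
\[
Z_0=\{(p,z):p\in Y_0,\ \alpha(p)\le f_p(z)\le-1/4\}.
\]
Then $Z_0\subset Z_1\cap Z_2$. Apply Lemma \ref{lem:slab} over $Y_0$ with $\alpha'=-1+\varepsilon/2$, $\beta=-1/4$ and $\beta'=1/4$. The only essential points with values in $[\alpha',\beta')$ are $d$ and $a$, for $p\in O$, and they lie in $Z_0$. Both $\{f_p<\alpha'\}$ and $\{f_p<\beta'\}$ are acyclic. So $[v]=0$ in $H^m_{Z_0}(Y_0)$.

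Since $Z_1\cup Z_2\subset Z$, Lemma \ref{lem:glue} gives \eqref{eq:compare}.
\end{proof}

\section{Generalizing to dimension five}\label{sec:five}

Now let $m=4$. Then $b_2=b_1$, and $w_2$ is no longer available on the relatively open set
\[
E=\{p\in C:b_1(p)=1\}.
\]
For $p\in E$, the points with $c_2\neq0$ form one antipodal pair $\pm a$, each with $c_2=1$. Since $b_1=1$, at least one of them is a filling point. If both are, they have the same value, which is zero. Let $W\subset E$, the \emph{wall}, be the set where both are filling points.

We replace $w_2$ by $c_0-c_1$ plus a filling point. The task is to show that the jump from $a$ to $-a$ at the wall does not change the class.

\begin{lemma}\label{lem:closed}
Let $p\in C$, and let $q\in E$ be close enough to $p$. Suppose a filling point $a$ of $f_q$ lies in the cluster of $z$. Then either $p\in E$ and $z$ is a filling point of $f_p$, or $p\notin E$ and $Q^z_1=1$.
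\end{lemma}

\begin{proof}
By (M2), the sum of the numbers $Q_1^{z'}$ over all clusters is $0$ if $p\in E$ and $1$ otherwise. If $p\notin E$, then $f_p$ has no local homology in degree two. So it suffices to show that $Q_1^z=0$ forces $z$ to be a filling point.

Let $t=f_p(z)$. The point $a$ is the only one in its cluster with $c_2\ne0$. If $Q_1^z=0$, its local generator lifts to a class $\sigma$ in the summand of $z$ in $H_2(\{f_q<s\},\{f_q<t-\delta\})$, where $s$ is slightly above $f_q(a)$. As $a$ is a filling point, $\partial\sigma\neq0$ in $H_1(\{f_q<t-\delta\})$. This boundary depends only on the image of $\sigma$ at the level $t+\delta$, which lies in $H_2(p,z)$. So $z$ is a filling point.
\end{proof}

It follows that $W$ is compact, because $Q_1$ cannot equal $1$ at both $z$ and $-z$. It also follows that the value $h(p)$ of a filling point is continuous on $E$.

For $p\in E$, call $z\in S$ \emph{admissible} if it is a filling point. If $p\in W\cap D$, then $b_0=0$, and the minimum $x$ differs from $\pm a$. In this case we also call admissible every point of the great semicircle from $a$ to $-a$ through $-x$. This semicircle avoids $x$. Choose a continuous $\ell:C\to[0,1]$ that is positive exactly on $E$, and put
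\[
\hat C=\{(p,0):p\in C\setminus E\}\cup\{(p,\ell(p)z):p\in E,\ z\text{ admissible}\}.
\]
By Lemma \ref{lem:closed}, $\hat C$ is compact. Its projection to $C$ is a homeomorphism over $C\setminus W$. Let $\hat W$ and $\hat D$ be the preimages of $W$ and $D$.

Define $\hat w=c_0-c_1+\delta_z$ over $(p,\ell(p)z)$, and $\hat w=c_0-c_1$ over $(p,0)$. This is a weight of total $1$. Indeed, the total of $c_0-c_1$ in a cluster changes by $-Q_1$, and Lemma \ref{lem:closed} says that the filling point makes up this change. Over $U$ there is no wall, and (M1) applied to $\{f_p<0\}$ shows that $\hat w$ has total $1$ on the lower part and $0$ on the upper part.

Let $\tau$ be the involution of $\hat W$ that exchanges $a$ and $-a$ and reflects each semicircle.

\begin{lemma}\label{lem:wall}
The weight $u=\hat w-\tau^*\hat w=\delta_z-\delta_{\tau z}$ has class zero in $H^4(\hat W\times S)$.
\end{lemma}

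\begin{proof}
For $p\in W$ there is no local homology of degree two below level zero. So $H_2(\{f_p<0\})=0$. Also $H_1(\{f_p<0\})=\Q$, since $b_1=1$. Both $a$ and $-a$ are filling points. Hence $H_2(\{f_p\le0\})=\Q$, and its generator has non-zero local components at both of them.

Let $G\subset W$ be the set where $\{f_p<0\}$ is connected and contains two local minima. There are never more than two local minima, and every component contains one. So $G$ is open in $W$, and the minima form a double cover of it.

\emph{Step 1. Over a compact set $Y\subset G$, the class of $u$ vanishes with supports in $\{f\ge0\}$.}

The groups $H^2(\{f_p\le0\})$ form a local system $\mathcal L$ of rank one on $Y$. Indeed, fix $p$ and a small $\delta>0$. For $q$ near $p$, the map $H_2(\{f_q\le0\})\to H_2(\{f_q\le\delta\})\cong\Q$ is onto by (M1), and so is an isomorphism.

Since $\{f_p>0\}$ is connected, Alexander duality shows that $\{f_p\le0\}$ has no cohomology above degree two. Truncation gives a morphism $R\pi_*\Q_{\{f\le0\}}\to\mathcal L[-2]$. By \eqref{eq:dual} with coefficients in $\mathcal L$, this is a class $\theta^-$ of degree two supported in $\{f\le0\}$. In each fiber it is dual to the two-cycle found above. Let $\theta^+$ be its pullback under $(p,z)\mapsto(p,-g_p(z))$. It is supported in $\{f\circ g\ge0\}\subset\{f\ge0\}$.

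The two supports meet only in critical points of value zero. So $\theta^-\smile\theta^+$ is a weight with coefficients in $\mathcal L^{\otimes2}$. Its value at such a point is the intersection number of the two local components. By (M3), this is non-zero exactly at $\pm a$. The total is zero because $H_2(S)=0$. Therefore, over the preimage of $Y$ in $\hat W$,
\[
\theta^-\smile\theta^+=\kappa\,[u]
\]
for a nowhere zero section $\kappa$ of $\mathcal L^{\otimes 2}$.

Without supports, $\theta^-$ lies in $H^2(Y\times S;\mathcal L)=H^2(Y;\mathcal L)$. It vanishes on the double cover formed by the two local maxima, which lie in $\{f>0\}$. A finite cover is injective on rational cohomology, so $\theta^-=0$ without supports. Hence the product vanishes with supports in $\{f\ge0\}$, and so does $[u]$.

\emph{Step 2. The rest of the wall.}

For $p\in W\setminus G$, the component of $\{f_p<0\}$ with $H_1\neq0$ contains exactly one local minimum $s(p)$. This point depends continuously on $p$. Indeed, take a loop generating $H_1(\{f_p<0\})$ and a path from it to $s(p)$. For $q\in W$ near $p$, both stay in $\{f_q<0\}$. The loop remains non-trivial, since there is no local homology of degree two below level zero. So the local minimum of $f_q$ near $s(p)$ lies in the distinguished component. On $W\cap D$ we have $s=x$.

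Extend $s$ to the closure of an open neighborhood $V$ of $W\setminus G$ in $W$, keeping $f_p(s(p))<0$. Let $Z'$ be obtained from $\hat W\times S$ by deleting an open ball of small fixed radius about $s(p)$ for every $p\in V$. Then $Z'$ is closed and contains both $\{f\ge0\}$ and the support of $u$.

Cover $W$ by compact sets $Y\subset G$ and $Y'\subset V$. With supports in $Z'$, the class of $u$ vanishes over $Y$ by Step 1, and over $Y'$ by (D1). Over $Y\cap Y'$ the group $H^3_{Z'}$ is zero, again by (D1). Mayer--Vietoris gives $[u]=0$ in $H^4_{Z'}(\hat W)$, and hence also without supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bu} for $m=4$]
Over $W$ the set $Z$ contains the whole sphere. By Lemma \ref{lem:wall}, the restriction of $[\hat w]$ to $\hat W$ is invariant under $\tau$, so it comes from $\hat W/\tau$. The fibers of $\hat W/\tau\to W$ are points or arcs, so by (D3) it comes from $W$. The exact sequence
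\[
H^4_Z(C)\longrightarrow H^4_Z(\hat C)\oplus H^4_Z(W)\longrightarrow H^4_Z(\hat W)
\]
gives a class $\xi\in H^4_Z(C)$ that pulls back to $[\hat w]$.

We show that $\xi=[w]$ over $D$. The fibers of $\hat D\to D$ are points or arcs. By (D3), it suffices to prove \eqref{eq:compare} for $v=\hat w-w$ over $\hat D$.

We repeat the proof of \eqref{eq:compare}, with $O$ replaced by the preimage of $D\cap E$ and with the admissible point $z$ in place of $a$. We still have $v=\delta_z-\delta_d$ on $O$ and $v=0$ off $O$. The points $z$ and $d$ are continuous on $O$ and differ from $x$, and $h$ is continuous. Away from the wall, $z$ is the filling point and the essential points are $\pm x,\pm d,\pm z$, exactly as before. The part over the wall is a compact subset of $O$ on which $h=0$. It therefore misses $Y_1$, misses the preimage of $U$, and does not accumulate outside $O$. Thus the constructions of $Z_0$, $Z_1$ and $Z_2$ apply unchanged.

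So $\xi$ and $[w]$ combine to a class in $H^4_Z(B)$. Over $\partial B$ it equals $[\delta_\nu]$ by (D1), contradicting (D4).
\end{proof}

\section{Normals with a common point}\label{sec:normals}

For normals the functions are not odd. We compare the weight of $f$ with that of $-f$, after pushing their supports apart.

\begin{proof}[Proof of Theorem \ref{thm:normals}]
Let $h_K$ be the support function, which is $C^2$, and put $f_p(z)=h_K(z)-\langle p,z\rangle$. Let $X(z)$ be the boundary point with outer normal $z$, and let $r_i(z)$ be the radii of curvature there. The point $z$ is critical exactly when $p=X(z)-\sigma z$ for some $\sigma$. The Hessian then has eigenvalues $r_i(z)-\sigma$. As there are no umbilics, it is never zero. By Sard's theorem, almost every $f_p$ is a Morse function.

For the first assertion, let $B$ be a large ball. For the second, let $B$ be a slightly shrunken copy of $K$. In the second case, for $p\in\partial K$ the chord condition gives a negative eigenvalue at every critical point other than the non-degenerate global minimum. So in both cases $f_p$ has a unique local minimum $x(p)$ for $p\in\partial B$, and $x$ has degree one.

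Suppose the assertion fails. Then $f$ is tame over $B$. By \eqref{eq:morse} at Morse functions and by semicontinuity, $b\le3$. Since $m\ge4$, the sets
\[
A=\{b_0=0\}\cup\{b_1=0\},\qquad A'=\{b_{m-1}=0\}\cup\{b_{m-2}=0\}
\]
cover $B$. Lemma \ref{lem:euler}, applied to $f$ and $-f$, gives weights $w$ over $A$ and $w'$ over $A'$.

By (M4), the Hessian has at most one negative eigenvalue on the support of $w$. Let $\pm e$ be the corresponding eigenvectors, with length equal to the absolute value of that eigenvalue. Put $e=0$ if there is none. The pair $\{\pm e\}$ varies continuously. Define $w^t$ by moving half of the weight at $z$ to each of the points $(z\pm te)/|z\pm te|$. This is a homotopy of weights, so it preserves the class in $H^m(A\times S)$. Define $w'^t$ in the same way, using vectors $\pm e'$ for the positive eigenvalue.

For small $t>0$, the supports of $w^t$ and $w'^t$ are disjoint. Otherwise there are $t_i\to0$ and critical points $z_i,z_i'$ of the same function $f_{p_i}$ with
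\[
z_i'-z_i=t_i(e_i-e_i')+O(t_i^2).
\]
Passing to a limit gives a Hessian $H$ with $H(e-e')=0$. But $He$ and $He'$ are orthogonal, and they are not both zero because $H\ne0$.

Let $\omega$ generate $H^m(S)$. Write $[w]=\omega+c$ and $[w']=\omega+c'$, with $c\in H^m(A)$ and $c'\in H^m(A')$. Over $A\cap A'$ the product of these classes is zero, by disjointness. Its coefficient of $\omega$ gives $c=(-1)^{m+1}c'$. By Mayer--Vietoris, $c$ extends to $B$. So $[w]$ extends to $B\times S$. Since $w=\delta_x$ over $\partial B$, this contradicts (D4).
\end{proof}

\section{Conclusion}

Together with \cite{JZ}, Theorem \ref{thm:cuts} answers Gr\"unbaum's question in every dimension up to six. The next case asks for eight hyperplanes, and the parity argument in Section \ref{sec:cuts} suggests looking for nine.

\begin{question}
Does every convex body of dimension at least seven have an interior point with nine barycentric hyperplanes?
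\end{question}

A positive answer would cover $n=7$ and $n=8$. Our proof uses that, where two weights are compared, only one cancelling pair of critical points lies near the minimum. If there were two such pairs, Lemma \ref{lem:slab} would control only their sum.

For normals, an umbilic is the one place where the two weights cannot be pushed apart by the argument of Section \ref{sec:normals}.

\begin{question}
Does Theorem \ref{thm:normals} hold for bodies with umbilics? Can the point always be chosen inside the body?
\end{question}

\end{document}
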